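\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Definition}[Lemma]{Definition}
\numberwithin{equation}{section}

\def\bfG{\mathbf G}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\K{\mathbb K}
\def\cA{\mathcal A}
\def\cE{\mathcal E}
\def\cO{\mathcal O}
\def\ch{\mathsf c}
\def\sh{\mathsf s}
\def\eps{\varepsilon}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title[Tensor tomography with focal points]{Tensor tomography for Gaussian thermostats and geodesic flows with focal points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the ray transform along closed orbits of transitive Anosov Gaussian thermostats, with a magnetic field allowed, on closed manifolds of any dimension. We prove that it is $s$-injective on tensors of every order if the curvature becomes negative after correction by a positive weight function. For geodesic flows this covers Anosov metrics with focal points, including metrics of curvature $+1$ on nearly all of the manifold. These metrics are therefore locally determined by their marked length spectrum.
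\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{Gaussian thermostats}
Throughout, $(M,g)$ is a closed connected Riemannian manifold of dimension $n\ge2$ with unit sphere bundle $SM$. Fix a smooth vector field $E$, the {\it external field}, and a smooth field $Y$ of skew-symmetric endomorphisms of $TM$, the {\it Lorentz force}. The $2$-form associated with $Y$ need not be closed. The unit speed solutions of
\begin{equation}
D_t\dot\gamma=E-\<E,\dot\gamma\>\dot\gamma+Y\dot\gamma
\end{equation}
form a flow on $SM$. We call it the {\it thermostat} $(M,g,E,Y)$ and write $\bfG$ for its generator. It is a Gaussian thermostat when $Y=0$ and a magnetic flow when $E=0$. When both vanish it is the geodesic flow, with generator $X$. The results below are new already in this last case.

\subsection{Thermostat ray transforms}
The {\it ray transform} of $f\in C^\infty(SM)$ assigns to a closed orbit $\gamma$ of period $T$ the number
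$$
If(\gamma)=\int_0^Tf(\gamma(t),\dot\gamma(t))\,dt.
$$
We say that $f$ has {\it degree at most $m$} if it is a sum of functions induced by symmetric tensors of order at most $m$. The restriction of $I$ to such functions is denoted by $I_m$. It is {\it $s$-injective} if $I_mf=0$ implies $f=\bfG u$ with $u$ of degree at most $m-1$ (for $m=0$ this means $f=0$). If $Y=0$, then $\bfG$ exchanges even and odd functions, and one recovers the usual notion for tensors of a single order. The tensor tomography problem asks whether $I_m$ is $s$-injective for Anosov flows. For geodesic flows and $m=2$ it is the linearization of the marked length spectrum problem.

For geodesic flows on Anosov surfaces the answer is yes \cite{GK,PSU1,Gu}. For Anosov Gaussian thermostats on surfaces, Dairbekov and Paternain \cite{DP1} treated $m\le1$. Assylbekov and Zhou \cite{AZ} treated $m\ge2$ under the assumption $\beta_{\rm ter}\ge(m+1)/2$. For a geodesic flow, the {\it terminator value} $\beta_{\rm ter}$ is the supremum of the $\beta$ for which $\ddot J+\beta R(J,\dot\gamma)\dot\gamma=0$ has no conjugate points.

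Much less is known when $n\ge3$. For Anosov geodesic flows, $s$-injectivity holds if $m\le1$ \cite{DS}, if the curvature is non-positive \cite{CS}, and for generic metrics \cite{CL}. Paternain, Salo and Uhlmann \cite{PSU2} proved it when $\beta_{\rm ter}$ is above the threshold
$$
\frac{m(m+n-1)}{2m+n-2}.
$$
This threshold is at least $3/2$ for $m\ge2$, and it tends to infinity with $m$. So these results do not settle all orders on any given metric with some positive curvature. Nor do they settle $m=2$ on any given metric with $\beta_{\rm ter}$ close to $1$.

For magnetic flows, Beaufort \cite{Be} recently proved $s$-injectivity under a negativity condition on the magnetic curvature that becomes stronger as $m$ grows. For Gaussian thermostats in higher dimensions, the equation $\bfG u=\<E,v\>$ was studied in \cite{DP2}.

\subsection{Injectivity results for $I_m$}
Let $v,w\in T_xM$ be orthonormal, and let $K(v,w)$ be the sectional curvature. For $Z\in T_xM$ we write $Z_v=\<Z,v\>$ and $Z_w=\<Z,w\>$, and $Z^\perp$ for the part of $Z$ orthogonal to both $v$ and $w$. Put $\omega=\<Yv,w\>$ and
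\begin{align*}
K_E&=K(v,w)-\<\nabla_vE,v\>-\<\nabla_wE,w\>-|E^\perp|^2,\\
\ell&=\<(\nabla_wY)v,w\>-\omega E_w+\<E^\perp,Yv\>.
\end{align*}
The {\it thermostat curvature} is
$$
\K(v,w)=K_E-\ell+\omega^2+\tfrac14|(Yw)^\perp|^2.
$$
For $Y=0$ this is the Weyl sectional curvature \cite{W}, which equals $K-\operatorname{div}E$ on surfaces. For $E=0$ it is the magnetic sectional curvature \cite{As}.

\begin{Definition}{\rm
The thermostat has {\it negative weighted curvature} if there is a smooth function $y>0$ on $M$ such that
$$
\K_y(v,w):=\K(v,w)+\frac{\bfG^2y-E_v\,\bfG y}{y}<0
$$
for all orthonormal pairs $v,w$. The second term is evaluated at $(x,v)$.}
\end{Definition}

\begin{Theorem}\label{main}
Let $(M,g,E,Y)$ be a thermostat of negative weighted curvature on a closed manifold, and let $m\ge0$. If $u\in C^\infty(SM)$ and $\bfG u$ has degree at most $m$, then $u$ has degree at most $\max(m-1,0)$. If moreover the flow is transitive and Anosov, then $I_m$ is $s$-injective.
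\end{Theorem}

For geodesic flows the hypothesis reads
\begin{equation}\label{wy}
\nabla^2y(v,v)+K(v,w)\,y<0 .
\end{equation}
This is negativity of the weighted sectional curvature of Wylie \cite{Wy,KWY}, who showed that it rules out conjugate points. The weight cannot be removed by viewing the flow as a thermostat for a conformal metric, because this only multiplies $\K$ by a positive function.

\begin{Corollary}\label{geo}
Suppose that \eqref{wy} holds for some $y>0$. Then the geodesic flow is Anosov, $I_m$ is $s$-injective for every $m$, and there are no non-zero trace-free conformal Killing tensors of positive order. Moreover, for some $k$, every metric that is sufficiently $C^k$-close to $g$ and has the same marked length spectrum is isometric to $g$.
\end{Corollary}

Condition \eqref{wy} is $C^2$-open, and it allows a large amount of positive curvature.

\begin{Corollary}\label{conf}
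Let $g_0$ be a hyperbolic metric on $M$, and let $z>0$ be a smooth function whose $g_0$-Hessian satisfies $\nabla^2z<zg_0$. Then the conclusions of Corollary~\ref{geo} hold for $z^{-2}g_0$. On every closed hyperbolic manifold, some of these metrics have constant positive curvature outside a set of arbitrarily small relative volume. In every dimension, some of them have focal points and terminator value arbitrarily close to $1$.
\end{Corollary}

The next statement involves only curvature bounds. They are of the type introduced by Gulliver \cite{Gul} to construct Anosov metrics with focal points.

\begin{Corollary}\label{gul}
Let $\lambda>0$ and $0<\varrho_0<\varrho_1$ satisfy
$$
\lambda\varrho_0<\pi/2,\qquad \lambda\tan(\lambda\varrho_0)<\tanh(\varrho_1-\varrho_0).
$$
Let $B(p_i,\varrho_1)$ be finitely many disjoint balls, with injectivity radius larger than $\varrho_1$ at each $p_i$. Assume that $K\le\lambda^2$ on $M$ and $K\le-1$ outside $\bigcup_iB(p_i,\varrho_0)$. Then the conclusions of Corollary~\ref{geo} hold.
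\end{Corollary}

We do not settle the tensor tomography problem for all Anosov metrics in dimension $n\ge3$. In the Jacobi equation one would like to use a weight that depends on the direction $v$, and our proof needs $y$ to be a function on $M$.

\subsection{Finite degree}
Theorem~\ref{main} is deduced from the following result, which allows an arbitrary matrix attenuation.

\begin{Theorem}\label{finite}
Let $(M,g,E,Y)$ have negative weighted curvature, and let $\cA\in C^\infty(SM,\C^{l\times l})$ have degree at most $1$. There is an integer $m_0$ with the following property. If $u\in C^\infty(SM,\C^l)$, $m\ge m_0$, and $(\bfG+\cA)u$ has degree at most $m$, then $u$ has degree at most $m-1$.
\end{Theorem}

For geodesic flows with $K<0$, finiteness of the degree is due to Guillarmou, Paternain, Salo and Uhlmann \cite{GPSU} for unitary attenuations and to Paternain and Salo \cite{PS} in general. From \cite{PS} we take the idea of a Carleman estimate whose weight depends on the degree $j$ of the spherical harmonics.

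Our weights $e^{\Phi(x,j)}$ depend on the base point as well. One may think of $r=\partial_j\Phi$ as the radius of a tube around $S_xM$ in its complexification, in the spirit of the twistor spaces of \cite{BP}. The main new step is Proposition~\ref{bracket}. It shows that the single real inequality $\K_y<0$ implies H\"ormander's bracket condition \cite{Ho} for all the tubes
$$
\sinh 2r=\frac{\rm const}{y(x)},
$$
from the real sphere out to the whole complex quadric. We then pass from rapid decay in $j$ to exponential decay and finally to vanishing, as Froese and Herbst \cite{FH} do for eigenfunctions of Schr\"odinger operators.

\section{Fourier analysis and symbols}

Let $\Delta\ge0$ be the Laplacian along the fibres of $SM$, and let $\Omega_j$ be the space of smooth functions with $\Delta u=j(j+n-2)u$. Every smooth function has an orthogonal expansion $u=\sum_{j\ge0}u_j$ with $u_j\in\Omega_j$, and each Sobolev norm of $u_j$ decays faster than any power of $j$. The function $u$ has degree at most $m$ exactly when $u_j=0$ for $j>m$. We define $N$ by $Nu=\sum ju_j$, and $\|\cdot\|$ denotes the norm of $L^2(SM)$.

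Both $X$ and multiplication by a $1$-form map $\Omega_j$ into $\Omega_{j-1}\oplus\Omega_{j+1}$; see \cite{PSU2}. So does the vertical vector field $E-E_vv$, since it acts as $\frac12((n-1)E_v-[\Delta,E_v])$. The vertical field $Yv$ is Killing on each fibre, so it preserves $\Omega_j$. Thus $\bfG$ and $\cA$ change the degree by at most one. For any such operator we write $B=B_++B_0+B_-$ according to the change of degree.

The Levi-Civita connection splits a covector at $(x,v)\in SM$ into a horizontal part $\xi\in T_xM$ and a vertical part $\eta\in v^\perp$. For $\eta\ne0$ set $k=|\eta|$, $w=\eta/k$ and
$$
a=\xi_v+kE_w,\qquad b=\xi_w-kE_v.
$$
The semiclassical symbol of $F=\frac hi\bfG$ is $a+k\omega$. We write $\{p,q\}$ for the derivative of $q$ along the Hamiltonian flow of $p$. For $\psi\in C^\infty(M)$ we abbreviate $\psi_v=d\psi(v)$ and put
$$
H\psi(v)=\nabla^2\psi(v,v)+d\psi(E)-2E_v\psi_v .
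$$

\begin{Lemma}\label{table}
We have $\{k,a\}=b$, $\{k,k\omega\}=0$, $\{a,\psi\}=\psi_v$ and $\{b,\psi\}=\psi_w$. At points where $k=1$,
\begin{align*}
\{a,b\}&=K_E-|\xi^\perp|^2-aE_w+bE_v,\\
\{k\omega,b\}&=-\ell-\omega(a+E_w)+\<\xi^\perp,Yw\>,\\
\{a,k\psi_v\}&=H\psi(v)+(E_v-b)\psi_v,\\
\{b,k\psi_w\}&=H\psi(w)+(E_w+a)\psi_w,\\
\{k\psi_w,k\psi_v\}&=|d\psi|^2,\qquad \{k\omega,k\psi_v\}=d\psi(Yv).
\end{align*}
\end{Lemma}

\begin{proof}
Dots denote covariant derivatives. The bracket of the horizontal lifts of commuting fields $Z,Z'$ is the vertical field $-R(Z,Z')v$. Hence, at $k=1$, the flow of $a$ satisfies
\begin{gather*}
\dot x=v,\qquad \dot v=E-E_vv,\qquad \dot k=-b,\qquad \dot w=-\xi^\perp-E_wv,\\
\<\dot\xi,Z\>=-\<R(v,Z)v+\nabla_ZE,w\>.
\end{gather*}
The flow of $k\omega$ fixes $x$ and $k$, and satisfies
$$
\dot v=Yv,\qquad \dot w=Yw,\qquad \<\dot\xi,Z\>=-k\<(\nabla_ZY)v,w\>.
$$
The flow of $k\psi_w$ fixes $x$, and satisfies $\dot v=\nabla\psi-\psi_vv$ and $\dot k=k\psi_v$. Differentiating $b$, $\psi$ and $k\psi_v$ along these flows gives all the formulas except those for $\{b,\psi\}$ and $\{b,k\psi_w\}$.

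The flow of $k$ rotates the pair $(v,w)$. Its time $\pi/2$ map is symplectic and turns $(a,b,\psi_v)$ into $(b,-a,\psi_w)$. This gives the two remaining formulas.
\end{proof}

We use operators that are differential in $x$ and pseudodifferential in $v$. Let $\Psi^p$ consist of the $h$-dependent operators which, in local coordinates and orthonormal frames on $M$, have the form
$$
\sum_{|\alpha|\le p}B_\alpha(x)(hD_x)^\alpha .
$$
Here $B_\alpha(x)$ is a smooth family of compactly microlocalized semiclassical pseudodifferential operators on $S^{n-1}$. The symbol of such an operator, defined modulo $O(h)$, is a function on $T^*SM$ that is polynomial in $\xi$ and compactly supported in $\eta$.

The following facts come from the calculus on $S^{n-1}$ \cite[Chapter 14]{Zw} and the Leibniz rule in $x$. They hold uniformly on bounded families.
\begin{itemize}
\item Products and adjoints have the expected symbols. Every symbol of the above form occurs, and an element of $\Psi^p$ with zero symbol lies in $h\Psi^p$.
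\item If $B\in\Psi^p$ and $B'\in\Psi^{p'}$ are scalar, then $\frac ih[B,B']\in\Psi^{p+p'}$, and its symbol is the Poisson bracket of their symbols.
\item With $\|U\|_{1,h}^2=\|U\|^2+\|h\nabla U\|^2$, we have $\|BU\|\le C\|U\|_{1,h}$ for $B\in\Psi^1$ and $|(BU,U)|\le C\|U\|_{1,h}^2$ for $B\in\Psi^2$.
\item If $\psi\in C_c^\infty(M\times(0,\infty))$, then $\psi(x,hN)\in\Psi^0$, with symbol $\psi(x,k)$.
\end{itemize}

We say that $B$ has symbol $q$ on an open range of $k$ if $B\psi(hN)$ lies in $\Psi^1$ and has symbol $q\psi(k)$ whenever $\psi$ is compactly supported in that range. We have $F_++F_-=F-F_0$ and $F_+-F_-=[N,F]$. So Lemma~\ref{table} shows that on $k>0$
\begin{equation}\label{symbols}
F_\pm,\ F_0,\ \zeta_\pm\quad\text{have symbols}\quad \tfrac12(a\mp ib),\ k\omega,\ \tfrac12(\zeta_v\mp i\zeta_w).
\end{equation}
Here $\zeta$ is multiplication by a $1$-form, which is treated in the same way as $F$.

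The next lemma is H\"ormander's commutator argument, with a small parameter $t$ in front of the imaginary part.

\begin{Lemma}\label{sub}
Let $q_1,q_2$ be real functions on $\{\frac14\le k\le4\}$ that are affine in $\xi$, with coefficients in a bounded subset of $C^\infty$. Assume that
\begin{equation}\label{hor}
\{q_1,q_2\}+C_0(q_1^2+q_2^2)\ge c_0(1+|\xi|^2)
\end{equation}
with fixed $c_0,C_0>0$. Let $B$ range over a bounded family with symbol $q_1+itq_2$ on $\frac14<k<4$, where $t$ is a constant. There are $c,A_1>0$ such that
$$
c\,th\|U\|_{1,h}^2\le\|BU\|^2
$$
whenever $A_1h\le t\le1$ and $U$ is smooth, with $U_j=0$ unless $\frac12\le hj\le2$.
\end{Lemma}

\begin{proof}
Choose $\chi_0,\chi_1\in C_c^\infty(\frac14,4)$ with $\chi_1=1$ on $[\frac12,2]$ and $\chi_0=1$ near the support of $\chi_1$. Then $U=\chi_1(hN)U$. Let $Q_1,Q_2\in\Psi^1$ be symmetric with symbols $\chi_0q_1,\chi_0q_2$. We have
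\begin{equation}\label{err}
\|BU-(Q_1+itQ_2)U\|\le Ch\|U\|_{1,h}.
\end{equation}
If $A_1\ge C_0$, then $1\ge t^2\ge C_0th$. Therefore
\begin{align*}
\|(Q_1+itQ_2)U\|^2&=\|Q_1U\|^2+t^2\|Q_2U\|^2+t(i[Q_1,Q_2]U,U)\\
&\ge th\,(QU,U),
\end{align*}
where $Q=\frac ih[Q_1,Q_2]+C_0(Q_1^2+Q_2^2)\in\Psi^2$.

By \eqref{hor} there is $c_1>0$ such that, near the support of $\chi_1$, the symbol of $Q$ minus $c_1(1+|\xi|^2+k^2)$ is a uniformly positive definite quadratic form in $(1,\xi)$. Using its square root and a partition of unity, we write it as a finite sum of squares of functions affine in $\xi$. Quantizing, we find $B_\nu\in\Psi^1$ such that
$$
(QU,U)\ge c_1\|U\|_{1,h}^2+\sum_\nu\|B_\nu U\|^2-Ch\|U\|_{1,h}^2 .
$$
Finally, $h\le1/A_1$ and $h^2\le th/A_1$. So both this error and the error in \eqref{err} are absorbed when $A_1$ is large.
\end{proof}

\section{The bracket condition}

In Sections 3--5 we fix $y$ and $\eps>0$ with $\K_y\le-\eps$, and we put $\phi=-\log y$. Define $\rho:\R\to(0,\infty)$ by $\sinh2\rho(z)=e^z$. With the abbreviations
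$$
\ch=\cosh\rho,\qquad \sh=\sinh\rho,\qquad \kappa=\ch^2+\sh^2=(1+e^{2z})^{1/2},
$$
we have
\begin{equation}\label{rho}
\rho'=\frac{\ch\sh}{\kappa}<\frac12,\qquad (\log\rho')'=\frac1{\kappa^2},\qquad (\log\tanh\rho)'=\frac1\kappa .
\end{equation}
For $\tau\in\R$, evaluate these functions at $z=\phi(x)+\tau$ and set
\begin{equation}\label{model}
q_1^\tau=a+k\frac{\sh^2}{\kappa}\phi_w+\frac{k\omega}{\ch},\qquad
q_2^\tau=-b+k\frac{\ch^2}{\kappa}\phi_v .
\end{equation}
The functions $\sh^2/\kappa$, $\ch^2/\kappa$, $1/\ch$ and $1/\kappa$ are bounded on $\R$ together with all their derivatives. As $\tau\to-\infty$, the symbols \eqref{model} converge in $C^\infty$ to
$$
q_1^{-\infty}=a+k\omega,\qquad q_2^{-\infty}=-b+k\phi_v .
$$

\begin{Proposition}\label{bracket}
There are $c_0,C_0>0$ such that $q_1^\tau,q_2^\tau$ satisfy \eqref{hor} on $\{\frac14\le k\le4\}$ for every $\tau\in[-\infty,\infty)$.
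\end{Proposition}

\begin{proof}
By continuity we may take $\tau$ finite, and we drop it from the notation. The main task is to prove that
\begin{equation}\label{zero}
\{q_1,q_2\}\ge\eps+\Big|\xi^\perp-\frac{(Yw)^\perp}{2\ch}\Big|^2\qquad\text{where } k=1,\ q_1=q_2=0 .
\end{equation}

Put $r=\rho(\phi+\tau)$. By \eqref{rho},
$$
p_1:=\ch q_1=\ch a+\sh kr_w+k\omega,\qquad p_2:=\sh q_2=-\sh b+\ch kr_v .
$$
At $k=1$ the Leibniz rule gives
\begin{align*}
\{p_1,p_2\}={}&-\ch\sh\{a,b\}-\ch^2br_v+\sh^2ar_w+\ch^2\{a,kr_v\}+\sh^2\{b,kr_w\}\\
&+\ch\sh(r_v^2+r_w^2+|dr|^2)-\sh\{k\omega,b\}+\ch\,dr(Yv).
\end{align*}
Insert the formulas of Lemma~\ref{table}. The terms with an explicit factor $E_v$ or $E_w$ add up to $\ch E_vp_2+\sh E_wp_1$, which vanishes at the points in \eqref{zero}. At these points we also have $b=\ch r_v/\sh$ and $a=-(\sh r_w+\omega)/\ch$. Using $\ch^2-\sh^2=1$, we obtain
\begin{align*}
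\{p_1,p_2\}={}&\ch\sh\big(|\xi^\perp|^2-K_E+|(\nabla r)^\perp|^2\big)+\ch^2Hr(v)+\sh^2Hr(w)\\
&-\frac{2\ch}{\sh}r_v^2+\frac{2\sh}{\ch}r_w^2+\sh\big(\ell-\<\xi^\perp,Yw\>\big)-\frac{\sh}{\ch}\omega^2\\
&+\Big(\ch-\frac{3\sh^2}{\ch}\Big)\omega r_w+\ch\<(\nabla r)^\perp,Yv\>.
\end{align*}
Now $dr=\rho'd\phi$ and $Hr(v)=\rho'(H\phi(v)+\kappa^{-2}\phi_v^2)$. Also, $\{p_1,p_2\}=\rho'\kappa\{q_1,q_2\}$ at common zeros of $q_1$ and $q_2$. Dividing by $\rho'$ gives
\begin{equation}\label{long}
\begin{split}
\kappa\{q_1,q_2\}={}&\kappa\big(|\xi^\perp|^2-K_E\big)+\frac{\ch^2\sh^2}{\kappa}|(\nabla\phi)^\perp|^2+\ch^2H\phi(v)+\sh^2H\phi(w)\\
&+\ch^2\Big(\frac1{\kappa^2}-\frac2\kappa\Big)\phi_v^2+\sh^2\Big(\frac1{\kappa^2}+\frac2\kappa\Big)\phi_w^2\\
&+\frac\kappa\ch\big(\ell-\<\xi^\perp,Yw\>\big)-\frac{\kappa}{\ch^2}\omega^2\\
&+\Big(\ch-\frac{3\sh^2}{\ch}\Big)\omega\phi_w+\ch\<(\nabla\phi)^\perp,Yv\>.
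\end{split}
\end{equation}

We compare this with the weighted curvature. Since
$$
\bfG^2\phi-E_v\bfG\phi=H\phi(v)+d\phi(Yv),
$$
we can write $-\K_y=\cE+\cO$, where
\begin{align*}
\cE(v,w)&=-K_E+H\phi(v)-\phi_v^2-\omega^2-\tfrac14|(Yw)^\perp|^2,\\
\cO(v,w)&=\ell+\omega\phi_w+\<(\nabla\phi)^\perp,Yv\>.
\end{align*}
Using $\ch-\kappa/\ch=-\sh^2/\ch$ and $1+1/\kappa=2\ch^2/\kappa$, we rearrange \eqref{long} as
\begin{equation}\label{sos}
\kappa\{q_1,q_2\}=\ch^2\cE(v,w)+\sh^2\cE(w,-v)+\frac\kappa\ch\cO(v,w)+\kappa\Big|\xi^\perp-\frac{(Yw)^\perp}{2\ch}\Big|^2+S,
\end{equation}
with
\begin{align*}
S={}&\frac{\ch^4-\kappa}{4\ch^2}|(Yw)^\perp|^2+\ch^2\Big(1-\frac1\kappa\Big)^2\phi_v^2
+\sh^2\Big(\frac{4\ch^4}{\kappa^2}\phi_w^2-\frac4\ch\omega\phi_w+\frac{\kappa}{\ch^2}\omega^2\Big)\\
&+\sh^2\Big(\frac{\ch^2}{\kappa}|(\nabla\phi)^\perp|^2-\frac1\ch\<(\nabla\phi)^\perp,Yv\>+\frac14|(Yv)^\perp|^2\Big).
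\end{align*}
Observe that $\ch^4-\kappa=\sh^4\ge0$. This is exactly the discriminant condition for each of the last two brackets. Hence $S\ge0$.

Next, rotate $(v,w)$ in its plane by an angle $\vartheta$. The quantities $K_E$ and $\omega$ do not change, nor does the projection $Z\mapsto Z^\perp$. So $\cE$ is a combination of $1,\cos2\vartheta,\sin2\vartheta$, and $\cO$ is a combination of $\cos\vartheta,\sin\vartheta$. Average the inequality $\cE+\cO\ge\eps$ over the angles $\pm\vartheta$, and separately over $\pi\pm\vartheta$. This gives
$$
\cos^2\vartheta\;\cE(v,w)+\sin^2\vartheta\;\cE(w,-v)\ge\eps+|\cos\vartheta|\,|\cO(v,w)|.
$$
Choose $\cos\vartheta=\ch/\sqrt\kappa$. Then $\sin^2\vartheta=\sh^2/\kappa$, and $\cos\vartheta\ge1/\ch$ because $\ch^4\ge\kappa$. So the first three terms on the right of \eqref{sos} add up to at least $\kappa\eps$. This proves \eqref{zero}.

The bracket is homogeneous of degree one in $(\xi,\eta)$. So \eqref{zero} gives $\{q_1,q_2\}\ge c(1+|\xi^\perp|^2)$ at all common zeros with $\frac14\le k\le4$, uniformly in $\tau$. For fixed $(x,v,\eta)$, the triple $(q_1,q_2,\xi^\perp)$ is a system of affine coordinates for $\xi$, with uniformly bounded transition maps. In these coordinates $\{q_1,q_2\}$ is a quadratic polynomial with bounded coefficients. It therefore differs from its value at $(0,0,\xi^\perp)$ by at most
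$$
C(|q_1|+|q_2|)(1+|q_1|+|q_2|+|\xi^\perp|).
$$
Young's inequality now gives \eqref{hor}.
\end{proof}

\section{Carleman estimate}

Let $\Phi(x,j)$ be a smooth function on $M\times(0,\infty)$. We write $e^\Phi$ for the operator that multiplies $u_j$ by $e^{\Phi(x,j)}$, and similarly for other functions of $(x,j)$. Set
$$
r=\partial_j\Phi,\qquad \zeta=j^{-1}d_x\Phi .
$$

\begin{Proposition}\label{carleman}
Under the assumptions of Theorem~\ref{finite}, there are $\delta\in(0,\frac12]$ and $L,A_0,m_0\ge2$ such that
\begin{equation}\label{carl}
\|e^\Phi u\|\le\|(\cosh r)^{-1}e^\Phi(\bfG+\cA)u\|
\end{equation}
for every smooth finite sum $u=\sum_{j=J}^{J'}u_j$, in each of the following cases:
\begin{enumerate}
\item[(i)] $\Phi=A(\log j+\phi)$, where $A\ge A_0$ and $J\ge LA$;
\item[(ii)] $\Phi=\int_0^j\rho(\phi+T-\delta\log s)\,ds$, where $T\ge0$ and $J\ge m_0$.
\end{enumerate}
\end{Proposition}

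\begin{proof}
Let $P=(\cosh r)^{-1}e^\Phi(\bfG+\cA)e^{-\Phi}$. We must prove that $\|U\|\le\|PU\|$ for $U=e^\Phi u$. We first work at a single scale $h\le2/J$. Substituting $j=k/h$, we regard $r$ and $\zeta$ as functions of $(x,k)$ with $k\in[\frac15,5]$. All bounds below are uniform in $h$, $A$ and $T$.

\smallskip
{\it Step 1: the symbol of $P$.} In case (i),
$$
r=Ah/k,\qquad \zeta=r\,d\phi,\qquad Ah\le2/L .
$$
In case (ii), put $\tau=T+\delta\log h$ and $z=\phi+\tau-\delta\log k$. Then
$$
r=\rho(z),\qquad \zeta=\rho'(z)(1+\sigma(z))\,d\phi,\qquad
\sigma(z)=\int_0^1\Big(\frac{\rho'(z-\delta\log s)}{\rho'(z)}-1\Big)ds .
$$
By \eqref{rho}, the integrand and each of its $z$-derivatives are $O(\delta|\log s|\,s^{-\delta})$. So $\sigma=O(\delta)$, with all derivatives, uniformly in $z$.

In both cases $\zeta$ and all derivatives of $r$ of positive order are bounded in $C^\infty$. Moreover, again in $C^\infty$,
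$$
\Phi(x,j\pm1)-\Phi(x,j)=\pm r+O(h),\qquad r(x,j\pm1)=r+O(h).
$$
On $\Omega_j$ the operator $\frac hiP$ is equal to
$$
\sum_\pm\frac{e^{\Phi(x,j\pm1)-\Phi(x,j)}}{\cosh r(x,j\pm1)}\Big(F_\pm+ihj\,\zeta_\pm+\frac hi\cA_\pm\Big)+\frac{F_0+\frac hi\cA_0}{\cosh r(x,j)} .
$$
The fractions in the sum are $1\pm\tanh r+O(h)$, and $\cA$ only contributes terms of order $h$. By \eqref{symbols}, the operators $\frac hiP$ form a bounded family with symbol $\tilde q_1+i(\tanh r)\tilde q_2$, where
$$
\tilde q_1=a+k(\tanh r)\zeta_w+\frac{k\omega}{\cosh r},\qquad
\tilde q_2=-b+k(\coth r)\zeta_v .
$$

\smallskip
{\it Step 2: the estimate at one scale.} Compare $\tilde q_1,\tilde q_2$ with \eqref{model}; the differences do not depend on $\xi$. In case (i), $\tilde q_\nu-q_\nu^{-\infty}=O(L^{-2})$ in $C^\infty$ for $\nu=1,2$. In case (ii), $\tilde q_\nu-q_\nu^\tau=O(\delta)$ in $C^\infty$, by \eqref{rho} and the bound on $\sigma$. Fix $L$ large and $\delta$ small. Then Proposition~\ref{bracket} shows that $\tilde q_1,\tilde q_2$ satisfy \eqref{hor}, with $c_0/2$ in place of $c_0$.

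Put $t=Ah$ in case (i) and $t=\tanh\rho(\tau)$ in case (ii), so that $0<t\le1$. The function $\mu=t^{-1}\tanh r$ is bounded in $C^\infty$ and bounded below by a positive constant. In case (ii) this follows from the last identity in \eqref{rho}. We have
$$
\{\tilde q_1,\mu\tilde q_2\}=\mu\{\tilde q_1,\tilde q_2\}+O\big(|\tilde q_2|(1+|\xi|)\big).
$$
So the pair $\tilde q_1,\mu\tilde q_2$ also satisfies \eqref{hor}, with other uniform constants. Lemma~\ref{sub} now gives
\begin{equation}\label{block}
c\,\frac th\,\|U\|_{1,h}^2\le\|PU\|^2
\end{equation}
for every $U$ whose degrees lie in $[\frac1{2h},\frac2h]$, provided that $t/h\ge A_1$.

In case (i), $t/h=A\ge A_0$. In case (ii), $t\ge\tanh\rho(\delta\log h)\ge ch^\delta$, so $t/h\ge c(m_0/2)^{1-\delta}$. By choosing $A_0$ and $m_0$ large, we can therefore make $t/h$ as large as we wish at all scales $h\le2/J$.

\smallskip
{\it Step 3: summation over scales.} Choose a real $\chi\in C_c^\infty(\frac12,2)$ with $\sum_{p\in\mathbb Z}\chi(2^{-p}s)^2=1$ for $s>0$. Set $h_p=2^{-p}$, $\chi_p=\chi(h_pN)$ and $U^p=\chi_pU$. Only finitely many $U^p$ are non-zero, and $h_p\le2/J$ for these.

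For such $p$, Step 1 shows that $[P,\chi_p]$ is bounded in $\Psi^1$ at the scale $h_p$. Since $P$ changes the degree by at most one, $[P,\chi_p]\chi_{p'}=0$ when $|p-p'|>2$. Writing $U=\sum\chi_{p'}U^{p'}$, we get
$$
\|PU^p\|^2\le2\|\chi_pPU\|^2+C\sum_{|p'-p|\le2}\|U^{p'}\|_{1,h_{p'}}^2 .
$$
Combine this with \eqref{block} and sum over $p$. If $t_p$ is the value of $t$ at the scale $h_p$, the result is
$$
\sum_p\Big(c\,\frac{t_p}{h_p}-5C\Big)\|U^p\|_{1,h_p}^2\le2\|PU\|^2 .
$$
For large $A_0$ and $m_0$, every coefficient on the left is at least $2$. Since $\sum\|U^p\|^2=\|U\|^2$, this proves \eqref{carl}.
\end{proof}

\section{Injectivity of $I_m$}

\begin{proof}[Proof of Theorem~\ref{finite}]
Take $m_0$ from Proposition~\ref{carleman}. Let $m\ge m_0$, and suppose that $(\bfG+\cA)u$ has degree at most $m$. For $J\ge m$ and $J'>J+1$, the function $(\bfG+\cA)\sum_{j=J}^{J'}u_j$ has components only in degrees $J-1$, $J$, $J'$ and $J'+1$.

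Let $g^J$ be the sum of the components of degrees $J-1$ and $J$. It does not depend on $J'$, and $\|g^J\|$ is bounded independently of $J$. The other two components have norm at most $C(\|u_{J'-1}\|_{H^1}+\|u_{J'}\|_{H^1})$. We apply \eqref{carl} and let $J'\to\infty$. For each weight of Proposition~\ref{carleman} this gives
\begin{equation}\label{tail}
\Big\|e^\Phi\sum_{j\ge J}u_j\Big\|\le\|(\cosh r)^{-1}e^\Phi g^J\|,
\end{equation}
as long as the two top components, multiplied by $e^\Phi$, tend to zero.

First use the weight (i), with $J$ large and $A=J/L$. It grows polynomially in $j$, so \eqref{tail} holds because $u$ is smooth. Write $\osc\phi=\max\phi-\min\phi$. We obtain
$$
\|u_j\|\le C\big(e^{\osc\phi}J/j\big)^{J/L},\qquad j\ge J,
$$
with $C$ independent of $j$ and $J$. For large $j$, let $J$ be the integer part of $je^{-1-\osc\phi}$. It follows that $\|u_j\|$ decays exponentially. Since $\|u_j\|_{H^2}$ is bounded, interpolation shows that $\|u_j\|_{H^1}$ decays exponentially too.

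Now use the weight (ii), with $J=m$. For fixed $T$ we have $\Phi=o(j)$ as $j\to\infty$, so \eqref{tail} holds again. The function $\Phi$ increases with $j$. By \eqref{rho}, the oscillation of $\Phi(\cdot,m)$ over $M$ is at most $\frac m2\osc\phi$, whatever the value of $T$. Therefore
$$
\Big\|\sum_{j\ge m}u_j\Big\|\le e^{\frac m2\osc\phi}\,\|(\cosh r)^{-1}g^m\|.
$$
As $T\to\infty$, the functions $r(\cdot,m-1)$ and $r(\cdot,m)$ tend uniformly to infinity. So the right side tends to zero, and $u_j=0$ for all $j\ge m$.
\end{proof}

To reach low degrees we apply Theorem~\ref{finite} to powers of $u$.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $f=\bfG u$ have degree at most $m$. Theorem~\ref{finite}, applied with $\cA=0$ and $\max(m,m_0)$ in place of $m$, shows that $u$ has finite degree. Suppose that $u_d\ne0$ is its top component and that $d\ge\max(m,1)$. Choose an integer $p$ with $pd\ge m_0$. The function $\bfG(u^p)=pu^{p-1}f$ has degree at most $(p-1)d+m\le pd$. By Theorem~\ref{finite}, $u^p$ has degree at most $pd-1$.

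Choose $x$ with $u_d(x,\cdot)\ne0$, and let $Q$ be the harmonic homogeneous polynomial on $T_xM$ that extends $u_d(x,\cdot)$. On $S_xM$, the functions $u^p$ and $Q^p$ differ by terms of degree less than $pd$. So $Q^p$ has no harmonic component of degree $pd$, which means that $|v|^2$ divides $Q^p$. The polynomial $|v|^2$ is square-free over $\C$ for $n\ge2$, so it divides $Q$. This is impossible for a non-zero harmonic polynomial, and the first assertion follows.

Assume now that the flow is transitive and Anosov, and that $I_mf=0$. The smooth Livsic theorem \cite{LMM} says that a smooth function with zero integral over every closed orbit of such a flow equals $\bfG u$ for some smooth $u$. For $m\ge1$, the first assertion shows that $u$ has degree at most $m-1$. For $m=0$, it shows that $u$ is a function on $M$. Then $f=du(v)$ is both even and odd in $v$, so $f=0$.
\end{proof}

\section{Results for geodesic flows}

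\begin{proof}[Proof of Corollary~\ref{geo}]
We check the Anosov property by a computation from \cite{Wy,KWY}. Let $J$ be a normal Jacobi field along a unit speed geodesic $\gamma$, and put $Z=J/y$. By \eqref{wy} and compactness,
$$
\frac d{dt}\big(y^2\<\dot Z,Z\>\big)=y^2|\dot Z|^2-\<R(J,\dot\gamma)\dot\gamma,J\>-\frac{\ddot y}{y}|J|^2\ge\eps|J|^2 .
$$
So $|Z|^2$ is a convex function of the parameter $\int y^{-2}dt$, and it is not constant unless $J=0$. Hence there are no conjugate points and no non-zero bounded normal Jacobi fields. By Eberlein's criterion \cite{Eb}, these two properties imply that the flow is Anosov. It preserves volume, so it is transitive, and Theorem~\ref{main} gives $s$-injectivity.

A trace-free conformal Killing tensor of order $m\ge1$ is an element $u\in\Omega_m$ with $X_+u=0$. Then $Xu$ has degree at most $m-1$, so $u=0$ by Theorem~\ref{main}.

Finally, an Anosov metric for which $I_2$ is $s$-injective is determined up to isometry, among $C^k$-close metrics, by its marked length spectrum. This is the local rigidity theorem of Guillarmou and Lefeuvre \cite{GL}. For a statement that assumes only $s$-injectivity, see \cite[Theorem 1.1]{BMR} with zero magnetic potential.
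\end{proof}

\begin{proof}[Proof of Corollary~\ref{conf}]
Let $g=z^{-2}g_0$ and $y=1/z$, and let $v,w$ be $g_0$-orthonormal. On the right sides below, derivatives and norms refer to $g_0$. The formulas for a conformal change of metric give
\begin{align*}
K(v,w)&=-z^2+z\nabla^2z(v,v)+z\nabla^2z(w,w)-|dz|^2,\\
y^{-1}\nabla^2_gy(zv,zv)&=-z\nabla^2z(v,v)+|dz|^2 .
\end{align*}
Their sum is $z(\nabla^2z(w,w)-z)$, which is negative. So \eqref{wy} holds.

For the examples, write $M=\mathbb H^n/\Gamma$ and fix $o\in\mathbb H^n$ and $0<\alpha<1$. For $p\in\Gamma o$ put
$$
z_p=\cosh d(\cdot,p)+\alpha .
$$
Then $\nabla^2z_p=(z_p-\alpha)g_0$. By the first formula above, $z_p^{-2}g_0$ has constant curvature $1-\alpha^2$.

Let $z$ be the following regularized minimum of the $z_p$. Fix $0<\alpha'<\alpha/3$, and average $\min_p(z_p+s_p)$ over independent shifts $s_p$ that share a smooth even probability density supported in $[-\alpha',\alpha']$. The result is $\Gamma$-invariant and lies within $\alpha'$ of $\min_pz_p$. Locally it is a smooth concave function of finitely many $z_p$. The partial derivatives of this function are non-negative and add up to $1$, and the $p$-th one vanishes unless $z_p\le\min_{p'}z_{p'}+2\alpha'$. Consequently
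$$
\nabla^2z\le(z+3\alpha'-\alpha)g_0<zg_0 .
$$
Moreover, $z=z_p$ wherever $z_p$ is smaller than all the other $z_{p'}$ by at least $2\alpha'$. As $\alpha'\to0$, the remaining set shrinks to the walls of the Dirichlet cells, and $z$ stays bounded above and below. So its relative volume tends to zero.

By residual finiteness of $\Gamma$, we can pass to a finite cover whose injectivity radius exceeds any given $\varrho_1$. For small $\alpha'$, a diameter of the hyperbolic ball $B(o,\varrho_1)$ is then a $g$-geodesic lying in the region of curvature $1-\alpha^2$. Its length is
$$
\Lambda=2\int_0^{\varrho_1}\frac{d\varrho}{\cosh\varrho+\alpha},
$$
which tends to $\pi$ as $\varrho_1\to\infty$ and $\alpha\to0$. This segment carries focal points as soon as $\Lambda\sqrt{1-\alpha^2}>\pi/2$. It also shows that $\beta_{\rm ter}\le\pi^2/(\Lambda^2(1-\alpha^2))$, and this bound tends to $1$.
\end{proof}

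\begin{proof}[Proof of Corollary~\ref{gul}]
Choose $\lambda'>\lambda$, $\varrho'\in(\varrho_0,\varrho_1)$ and $\nu\in(0,1)$ such that
$$
\lambda'\varrho'<\pi/2,\qquad \lambda'\tan(\lambda'\varrho')<\nu\tanh\big(\nu(\varrho_1-\varrho')\big).
$$
Set $q(\varrho)=\lambda'\tan(\lambda'\varrho)$ on $[0,\varrho']$. Continue it as the solution of $q'=q^2-\nu^2$ until it vanishes, and by zero afterwards. It vanishes before $\varrho_1$, by comparison with the solution $\nu\tanh(\nu(\varrho_1-\varrho))$. Smoothing the two corners, we obtain a smooth $q\ge0$ that is unchanged on $[0,\varrho_0]$, vanishes near $\varrho_1$, and satisfies $q^2-q'<1$ on $[\varrho_0,\varrho_1]$.

On $B(p_i,\varrho_1)$ let $\varrho$ be the distance from $p_i$, and put $y=\exp(-\int_0^\varrho q)$. Extend $y$ by a constant to the rest of $M$. It is smooth, since it equals $\cos(\lambda'\varrho)$ near $p_i$, and
$$
y^{-1}\nabla^2y=(q^2-q')\,d\varrho^2-q\,\nabla^2\varrho .
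$$

For $\varrho\le\varrho_0$, Hessian comparison gives $\nabla^2\varrho\ge\lambda'\cot(\lambda'\varrho)(g-d\varrho^2)$. Hence $y^{-1}\nabla^2y\le-\lambda'^2g$ there, while $K\le\lambda^2$. For $\varrho_0\le\varrho\le\varrho_1$ the curvature is negative, so the Riccati equation keeps $\nabla^2\varrho\ge0$. Hence $y^{-1}\nabla^2y<g$ there, while $K\le-1$. Outside the balls, $y$ is constant and $K\le-1$. Thus \eqref{wy} holds on all of $M$, and Corollary~\ref{geo} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{As} V. Assenza, {\it Magnetic curvature and existence of a closed magnetic geodesic on low energy levels}, Int. Math. Res. Not. (2024).

\bibitem{AZ} Y. M. Assylbekov, H. Zhou, {\it Invariant distributions and tensor tomography for Gaussian thermostats}, Comm. Anal. Geom. {\bf 25} (2017).

\bibitem{Be} L.-B. Beaufort, {\it Tensor tomography and frame flow ergodicity for magnetic flows in higher dimensions}, arXiv:2604.12495.

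\bibitem{BMR} L.-B. Beaufort, S. Mu\~noz-Thon, S. Richardson, {\it Marked magnetic action rigidity}, arXiv:2604.08262.

\bibitem{BP} J. Bohr, G. P. Paternain, {\it The transport Oka--Grauert principle for simple surfaces}, J. \'Ec. polytech. Math. {\bf 10} (2023).

\bibitem{CL} M. Ceki\'c, T. Lefeuvre, {\it Generic injectivity of the X-ray transform}, preprint (2021).

\bibitem{CS} C. B. Croke, V. A. Sharafutdinov, {\it Spectral rigidity of a compact negatively curved manifold}, Topology {\bf 37} (1998).

\bibitem{DP1} N. S. Dairbekov, G. P. Paternain, {\it Entropy production in Gaussian thermostats}, Comm. Math. Phys. {\bf 269} (2007).

\bibitem{DP2} N. S. Dairbekov, G. P. Paternain, {\it Entropy production in thermostats II}, J. Stat. Phys. {\bf 127} (2007).

\bibitem{DS} N. S. Dairbekov, V. A. Sharafutdinov, {\it Some problems of integral geometry on Anosov manifolds}, Ergodic Theory Dynam. Systems {\bf 23} (2003).

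\bibitem{Eb} P. Eberlein, {\it When is a geodesic flow of Anosov type? I}, J. Differential Geom. {\bf 8} (1973).

\bibitem{FH} R. Froese, I. Herbst, {\it Exponential bounds and absence of positive eigenvalues for $N$-body Schr\"odinger operators}, Comm. Math. Phys. {\bf 87} (1982).

\bibitem{Gu} C. Guillarmou, {\it Invariant distributions and X-ray transform for Anosov flows}, J. Differential Geom. {\bf 105} (2017).

\bibitem{GL} C. Guillarmou, T. Lefeuvre, {\it The marked length spectrum of Anosov manifolds}, Ann. of Math. {\bf 190} (2019).

\bibitem{GPSU} C. Guillarmou, G. P. Paternain, M. Salo, G. Uhlmann, {\it The X-ray transform for connections in negative curvature}, Comm. Math. Phys. {\bf 343} (2016).

\bibitem{GK} V. Guillemin, D. Kazhdan, {\it Some inverse spectral results for negatively curved 2-manifolds}, Topology {\bf 19} (1980).

\bibitem{Gul} R. Gulliver, {\it On the variety of manifolds without conjugate points}, Trans. Amer. Math. Soc. {\bf 210} (1975).

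\bibitem{Ho} L. H\"ormander, {\it The analysis of linear partial differential operators IV}, Springer, 1985.

\bibitem{KWY} L. Kennard, W. Wylie, D. Yeroshkin, {\it The weighted connection and sectional curvature for manifolds with density}, J. Geom. Anal. {\bf 29} (2019).

\bibitem{LMM} R. de la Llave, J. M. Marco, R. Moriy\'on, {\it Canonical perturbation theory of Anosov systems and regularity results for the Livsic cohomology equation}, Ann. of Math. {\bf 123} (1986).

\bibitem{PS} G. P. Paternain, M. Salo, {\it Carleman estimates for geodesic X-ray transforms}, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 56} (2023).

\bibitem{PSU1} G. P. Paternain, M. Salo, G. Uhlmann, {\it Spectral rigidity and invariant distributions on Anosov surfaces}, J. Differential Geom. {\bf 98} (2014).

\bibitem{PSU2} G. P. Paternain, M. Salo, G. Uhlmann, {\it Invariant distributions, Beurling transforms and tensor tomography in higher dimensions}, Math. Ann. {\bf 363} (2015).

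\bibitem{W} M. P. Wojtkowski, {\it W-flows on Weyl manifolds and Gaussian thermostats}, J. Math. Pures Appl. {\bf 79} (2000).

\bibitem{Wy} W. Wylie, {\it Sectional curvature for Riemannian manifolds with density}, Geom. Dedicata {\bf 178} (2015).

\bibitem{Zw} M. Zworski, {\it Semiclassical analysis}, Graduate Studies in Mathematics {\bf 138}, Amer. Math. Soc., 2012.

\end{thebibliography}

\end{document}
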